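\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}

\title[Reducing highly-arc-transitive digraphs]{A short proof of the reduction of highly-arc-transitive digraphs to almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Praeger proved that a finite connected vertex-transitive $(G,s)$-arc-transitive digraph, with $s\geqslant 6$ and no directed cycle as a $G$-normal quotient, can be reduced by quotients and bipartite halves to a digraph with a vertex-quasiprimitive almost simple group. We give a short self-contained proof of their theorem, with the same bounds on arc-transitivity and at most three reduction steps in place of four. It uses neither the structure theorems for quasiprimitive and bi-quasiprimitive groups nor the classification of finite simple groups. The period of the digraph reduces the bipartite case to the non-bipartite one, and the latter follows from a lemma on commutators of transitive normal subgroups.
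\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1989 Praeger~\cite{P89} constructed finite connected $s$-arc-transitive digraphs of every valency and for every $s$, and began their study by means of normal quotients. Her examples have directed cycles among their normal quotients. Conder, Lorimer and Praeger~\cite{CLP} obtained examples without such quotients from the alternating and symmetric groups, and Giudici and Xia~\cite{GX} later analysed the vertex-quasiprimitive case. Recently Chen and Praeger~\cite{CP} showed that, for $s\geqslant6$, every example without such quotients leads to one whose group is almost simple. The purpose of this paper is to prove their theorem from first principles.

All groups and digraphs here are finite. A \emph{digraph} $\Gamma=(V,A)$ has a vertex set $V$ and a non-empty arc set $A\subseteq V\times V$ that never contains both $(u,v)$ and $(v,u)$. It is \emph{connected}, or \emph{bipartite}, if its underlying undirected graph is. An \emph{$s$-arc}, or \emph{walk of length $s$}, is a sequence $(v_0,\dots,v_s)$ in which each $(v_i,v_{i+1})$ is an arc. We call $\Gamma$ \emph{$(G,s)$-arc-transitive} if the group $G$ acts on $\Gamma$ by automorphisms and is transitive on the $s$-arcs. A permutation group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive. A group is \emph{almost simple with socle $T$} if it is isomorphic to a group between $\Inn(T)$ and $\Aut(T)$, where $T$ is nonabelian simple. If $G$ acts on a set $\Omega$, then $G^\Omega$ denotes the induced permutation group.

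For a group $N$ acting on $\Gamma$, let $V_N$ be its set of orbits on $V$. The \emph{quotient} $\Gamma_N$ has vertex set $V_N$ and arcs $(u^N,v^N)$ for $(u,v)\in A$. It is a \emph{$G$-normal quotient} if $N\unlhd G$. If $\Gamma$ is bipartite and $\Delta$ is one of its parts, the \emph{bipartite half} $\Gamma'$ has vertex set $\Delta$, and has an arc $(u,w)$ whenever $\Gamma$ has a $2$-arc $(u,v,w)$ with $u\in\Delta$. We write $G^+$ for the setwise stabiliser of $\Delta$ in $G$, and $\C_r^\to$ for the directed cycle of length $r$. The following family, and the reductions in Definition~\ref{d:reln}, were introduced in~\cite{CP}:
\[
\DD=\left\{(\Gamma,G,s)\ \middle|\
\begin{array}{l}
\Gamma\text{ a connected digraph, } G\leqslant\Aut(\Gamma),\ s\geqslant2,\\
G\text{ transitive on vertices and on $s$-arcs,}\\
\text{no $G$-normal quotient of $\Gamma$ is $\C_r^\to$ with } r\geqslant3
\end{array}\right\}.
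\]

\begin{definition}\label{d:reln}
For $(\Gamma,G,s)\in\DD$, the notation $(\Gamma,G,s)\succ(\Gamma^*,G^*,s^*)$ means that the second triple is one of the following.
\begin{enumerate}
\item[(a)] \emph{A normal quotient} $(\Gamma_N,G^{V_N},s)$, where $N\unlhd G$ and $|V_N|\geqslant3$.
\item[(b)] \emph{A subnormal quotient} $(\Gamma_N,N_G(N)^{V_N},s-1)$, where $s\geqslant3$, $N\unlhd M\unlhd G$ for some vertex-transitive $M$, $N$ is not normal in $G$, and $|V_N|\geqslant3$.
\item[(c)] \emph{A bipartite half} $(\Gamma',(G^+)^\Delta,\lfloor s/2\rfloor)$, where $s\geqslant4$ and $\Gamma$ is bipartite.
\end{enumerate}
\end{definition}

The three groups are written $G/N$, $N_G(N)/N$ and $G^+$ in~\cite{CP}. We have displayed the permutation groups they induce, since the group in a member of $\DD$ must be faithful. The proof works equally well if the kernels are retained: Sections~\ref{s:redn} and~\ref{s:normal} do not assume faithfulness, and the final group is shown to be faithful.

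\begin{theorem}[{cf.\ \cite[Theorem 1.2]{CP}}]\label{t:main}
Suppose that $(\Gamma^{(1)},G^{(1)},s^{(1)})\in\DD$ satisfies the conditions in the first two columns of a line of Table~\ref{tab:main}. Then $\DD$ contains a sequence
\[
(\Gamma^{(1)},G^{(1)},s^{(1)})\succ\dots\succ(\Gamma^{(n)},G^{(n)},s^{(n)}),
\]
with $n$ and $s^{(n)}$ as in that line, in which $G^{(n)}$ is almost simple, is quasiprimitive on the vertices of $\Gamma^{(n)}$, and has a composition factor of $G^{(1)}$ as its socle.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
$\Gamma^{(1)}$ & $s^{(1)}$ at least & $n$ & $s^{(n)}$ at least\\
\hline
non-bipartite & $3$ & $1$, $2$ or $3$ & $s^{(1)}-1$\\
bipartite & $6$ & $2$, $3$ or $4$ & $\lfloor s^{(1)}/2\rfloor-1$\\
\hline
\end{tabular}
\medskip
\caption{The two cases of Theorem~\ref{t:main}}\label{tab:main}
\end{table}

This is the theorem of Chen and Praeger, except that they also allow $n=5$ in the bipartite case. Their proof begins with a normal quotient on which the group is quasiprimitive or bi-quasiprimitive. It then goes through the possible types of such a group, using the O'Nan--Scott theorem for quasiprimitive groups~\cite{P97}, the classification of digraphs of diagonal type in~\cite{GX}, and the structure theorem for bi-quasiprimitive groups~\cite{P03}.

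Two observations make this analysis unnecessary. First, the digraphs occurring in $\DD$ have period $1$ or $2$, and passing to a bipartite half halves the period (Section~\ref{s:redn}). So after at most one step the period is $1$. Secondly, for a $2$-arc-transitive group on a digraph of period $1$, the commutator of two transitive normal subgroups is again transitive. This leads directly to the required simple group (Section~\ref{s:normal}). Section~\ref{s:proof} combines the two.

\subsection{Commentary and an open problem}

\subsubsection{Sources of the argument}
The period, and its behaviour under taking powers of a digraph, belong to the classical theory of nonnegative matrices; see \cite[Section 3.4]{BR}. The lifting argument in Lemma~\ref{l:quot} goes back to \cite[Lemma 3.2]{P89}, the transitivity assertion of Lemma~\ref{l:half} is in \cite[Proposition 2.5]{CP}, and Lemma~\ref{l:drop} is \cite[Corollary 2.11]{GX}. Behind Lemma~\ref{l:comm} is Praeger's theorem that a regular normal subgroup of a $2$-arc-transitive group forces a directed cycle \cite[Theorem 3.1]{P89}, with the short proof in \cite[Proposition 2.12]{GX}. Chen and Praeger apply that theorem to two commuting normal subgroups, and then factor out a centraliser, in one of their bi-quasiprimitive cases \cite[Proposition 4.5]{CP}. Our contribution is to use the period to remove the bipartite analysis, to isolate Lemma~\ref{l:comm}, and to apply it inside a smallest transitive normal subgroup. Every fact about digraphs that we need is proved below.

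\subsubsection{The doubling construction}
The period also answers \cite[Problem 6]{CP}, although this is not needed for Theorem~\ref{t:main}. Given $(\Sigma,X,s)\in\DD$ with $\Sigma$ non-bipartite, \cite[Construction 5.1 and Proposition 5.2]{CP} produce a connected $G$-vertex-transitive $(G,2s)$-arc-transitive digraph $\Gamma$. Its arcs are $((v,w,0),(v,w',1))$ and $((v,w,1),(v',w,0))$, where $(v,v')$ and $(w,w')$ are arcs of $\Sigma$. The problem asks whether $(\Gamma,G,2s)\in\DD$. A closed walk of length $\ell$ in $\Sigma$, followed alternately in the first two coordinates, gives one of length $2\ell$ in $\Gamma$. As $\Sigma$ has period $1$, the period of $\Gamma$ divides $2$, and Lemma~\ref{l:period} shows that the answer is yes.

\subsubsection{The loss in arc-transitivity}
In the non-bipartite case our proof, like that of~\cite{CP}, may replace $s$ by $s-1$. No such loss is needed for vertex-primitive groups of product action type \cite[Corollary 1.5]{GX}. We leave the general case open.

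\begin{problem}
Let $(\Gamma,G,s)\in\DD$ with $\Gamma$ non-bipartite and $s\geqslant3$. Must there be a triple $(\Gamma^*,G^*,s)\in\DD$ in which $G^*$ is almost simple and vertex-quasiprimitive, with socle a composition factor of $G$?
\end{problem}

\section{The period and the reduction steps}\label{s:redn}

A quotient might have loops or pairs of opposite arcs. We therefore call any pair $(V,A)$ with $\emptyset\ne A\subseteq V\times V$ a \emph{generalised digraph}, and apply the terminology of Section~\ref{s:intro} to it unchanged.

\emph{In this section and the next, $\Gamma=(V,A)$ is a connected generalised digraph, and $G$ acts on $\Gamma$ by automorphisms, transitively on $V$ but not necessarily faithfully.} A subgroup is called \emph{transitive} if it is transitive on $V$.

All vertices have the same positive number of out-neighbours, the \emph{valency}. So every walk can be extended, and transitivity on $s$-arcs implies transitivity on $t$-arcs for $t\leqslant s$. Also, there is a walk from any vertex to any other. Indeed, let $R(v)$ be the set of vertices reachable from $v$, including $v$ itself. These sets all have the same size, and $R(v)\subseteq R(u)$ for each arc $(u,v)$. By connectedness they all coincide, and so they equal $V$.

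\subsection{The period}

A walk $(v_0,\dots,v_\ell)$ is \emph{closed} if $v_0=v_\ell$. The \emph{period} $p(\Gamma)$ is the greatest common divisor of the lengths of the closed walks. By vertex-transitivity it is enough to use the closed walks at any one vertex.

\begin{lemma}\label{l:period}
The period $p(\Gamma)$ is even if and only if $\Gamma$ is bipartite. It is divisible by $r\geqslant3$ if and only if $\C_r^\to$ is a $G$-normal quotient of $\Gamma$. In particular, if $\Gamma$ is a $(G,s)$-arc-transitive digraph with $s\geqslant2$, then $(\Gamma,G^V,s)\in\DD$ if and only if $p(\Gamma)\leqslant2$.
\end{lemma}

\begin{proof}
For $r\geqslant2$, call $f:V\to\Z_r$ a \emph{grading} if $f(v)=f(u)+1$ for every arc $(u,v)$. If a grading exists, then $r$ divides $p(\Gamma)$. Conversely, suppose that $r$ divides $p(\Gamma)$, and fix $u\in V$. All walks from $u$ to a vertex $v$ have the same length modulo $r$, since one fixed walk from $v$ to $u$ closes them all. Taking $f(v)$ to be this residue gives a grading.

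For $r=2$ a grading is just a bipartition. For $r\geqslant3$ a quotient $\C_r^\to$ yields a grading, and it remains to recover a normal quotient from a grading $f$. For $g\in G$, the function $v\mapsto f(v^g)-f(v)$ agrees at the two ends of each arc, so it is a constant $\chi(g)$. Then $\chi:G\to\Z_r$ is a homomorphism. As $G$ is transitive, the orbits of $N=\ker\chi$ are the fibres of $f$, and hence $\Gamma_N\cong\C_r^\to$.
\end{proof}

\begin{lemma}\label{l:one}
Suppose that $p(\Gamma)=1$ and $|V|>1$.
\begin{enumerate}
\item[(a)] The valency of $\Gamma$ is at least $2$.
\item[(b)] If $\Gamma$ is $(G,s)$-arc-transitive with $s\geqslant2$, then $\Gamma$ is a non-bipartite digraph, $|V|\geqslant3$, and $(\Gamma,G^V,s)\in\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the valency were $1$, then $\Gamma$ would be a single directed cycle, of period $|V|>1$.

(b) Suppose that $(u,v)$ and $(v,u)$ are both arcs, where possibly $u=v$. By (a), $v$ has an out-neighbour $w\neq u$. No automorphism maps $(u,v,u)$ to $(u,v,w)$, contrary to $2$-arc-transitivity. Thus $\Gamma$ is a digraph, and $|V|\geqslant3$ by (a). The rest follows from Lemma~\ref{l:period}.
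\end{proof}

\subsection{Quotients and bipartite halves}

\begin{lemma}\label{l:quot}
Suppose that $\Gamma$ is $(G,s)$-arc-transitive and $N\unlhd G$. Then $\Gamma_N$ is connected, $G$-vertex-transitive and $(G,s)$-arc-transitive, and $p(\Gamma_N)$ divides $p(\Gamma)$.
\end{lemma}

\begin{proof}
The map $v\mapsto v^N$ is onto, commutes with the action of $G$, and takes walks to walks and closed walks to closed walks, preserving length. This gives everything except $s$-arc-transitivity. If $(U,U')$ is an arc of $\Gamma_N$, then every vertex of $U$ has an out-neighbour in $U'$, because $N$ is transitive on $U$ and preserves $U'$. Hence every $s$-arc of $\Gamma_N$ is the image of an $s$-arc of $\Gamma$, and the result follows.
\end{proof}

\begin{lemma}\label{l:half}
Suppose that $\Gamma$ is $(G,s)$-arc-transitive and $p(\Gamma)=2$. Then the bipartite half $\Gamma'$ is connected, $G^+$-vertex-transitive and $(G^+,\lfloor s/2\rfloor)$-arc-transitive, and $p(\Gamma')=1$.
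\end{lemma}

\begin{proof}
The $\ell$-arcs of $\Gamma'$ are exactly the sequences $(v_0,v_2,\dots,v_{2\ell})$, where $(v_0,v_1,\dots,v_{2\ell})$ is a $2\ell$-arc of $\Gamma$ with $v_0\in\Delta$. Every walk of $\Gamma$ with both ends in $\Delta$ has even length. It follows that $\Gamma'$ is connected, and that its closed walks have exactly half the lengths of those of $\Gamma$, so $p(\Gamma')=1$. An element of $G$ taking a vertex of $\Delta$ into $\Delta$ lies in $G^+$, since the bipartition of a connected graph is unique. Hence $G^+$ is transitive on the $\ell$-arcs of $\Gamma'$ whenever $0\leqslant2\ell\leqslant s$.
\end{proof}

\section{Transitive normal subgroups}\label{s:normal}

We begin with a lemma of Giudici and Xia \cite[Corollary 2.11]{GX}, for which we give a direct proof.

\begin{lemma}\label{l:drop}
If $\Gamma$ is $(G,s)$-arc-transitive with $s\geqslant1$, and $M\unlhd G$ is transitive, then $\Gamma$ is $(M,s-1)$-arc-transitive.
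\end{lemma}

\begin{proof}
By hypothesis $M$ is transitive on $0$-arcs. Let $1\leqslant i\leqslant s-1$, and assume inductively that $M$ is transitive on $(i-1)$-arcs. The group $G$ permutes the set $\Omega$ of $M$-orbits on $i$-arcs, and its action commutes with the map
\[
(v_0,\dots,v_{i+1})\ \longmapsto\ \bigl((v_0,\dots,v_i)^M,\ (v_1,\dots,v_{i+1})^M\bigr)
\]
from $(i+1)$-arcs to $\Omega\times\Omega$. This map is onto: given $i$-arcs $(u_0,\dots,u_i)$ and $(w_0,\dots,w_i)$, choose $m\in M$ with $(w_0,\dots,w_{i-1})^m=(u_1,\dots,u_i)$, and take the $(i+1)$-arc $(u_0,\dots,u_i,w_i^m)$. As $i+1\leqslant s$, it follows that $G$ is transitive on $\Omega\times\Omega$. But $G$ preserves the diagonal of $\Omega\times\Omega$, so $|\Omega|=1$.
\end{proof}

The next lemma takes the place of the division into O'Nan--Scott types.

\begin{lemma}\label{l:comm}
Suppose that $\Gamma$ is $(G,2)$-arc-transitive and $p(\Gamma)=1$. If $X$ and $Y$ are transitive normal subgroups of $G$, then $[X,Y]$ is transitive, and hence so is $X\cap Y$.
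\end{lemma}

\begin{proof}
Put $K=[X,Y]$, so that $K\unlhd G$ and $K\leqslant X\cap Y$. By Lemma~\ref{l:quot}, $\Gamma_K$ has period $1$ and is $(G,2)$-arc-transitive, so by Lemma~\ref{l:drop} it is $X$-arc-transitive. Thus the stabiliser $X_U$ of a vertex $U\in V_K$ is transitive on the out-neighbours of $U$. On the other hand, the actions of $X$ and $Y$ on $V_K$ commute. So $X_U$ fixes $U^y$ for every $y\in Y$, that is, it fixes every vertex of $\Gamma_K$. Therefore $\Gamma_K$ has valency $1$, and $|V_K|=1$ by Lemma~\ref{l:one}(a).
\end{proof}

Three applications of this lemma produce the almost simple group.

\begin{proposition}\label{p:simple}
Suppose that $\Gamma$ is $(G,s)$-arc-transitive with $s\geqslant3$, that $p(\Gamma)=1$, and that $|V|>1$. Let $M$ be minimal among the transitive normal subgroups of $G$, and let $N$ be a maximal normal subgroup of $M$. Put $T=M/N$ and $L=N_G(N)$, and let $C$ be the kernel of the conjugation action of $L$ on $T$, so that $N\leqslant C\unlhd L$. Then
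\begin{enumerate}
\item[(a)] $\Gamma$ is $(L,s-1)$-arc-transitive and $T$ is a nonabelian simple group;
\item[(b)] $N$ and $C$ are intransitive;
\item[(c)] $L/C$ is almost simple with socle $T$, and is faithful and quasiprimitive on $V_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $N$ exists, since $|V|>1$ gives $M\ne1$.

(a) By Lemma~\ref{l:drop}, $M$ is transitive on $(s-1)$-arcs, and hence so is $L\geqslant M$. As $s-1\geqslant2$, we may use Lemma~\ref{l:comm} in each of the groups $G$, $M$ and $L$. Used in $G$, it shows that $[M,M]$ is transitive. So $M=[M,M]$ by minimality, and the simple group $T$ is nonabelian.

(b) Suppose that $N$ is transitive. Then its $G$-conjugates are transitive normal subgroups of $M$. By repeated use of Lemma~\ref{l:comm} in $M$, their intersection is transitive. This intersection is normal in $G$ and properly contained in $M$, contradicting the choice of $M$. So $N$ is intransitive.

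Now $C$ and $M$ are normal in $L$, and $[C,M]\leqslant N$ is intransitive. Since $M$ is transitive, Lemma~\ref{l:comm} in $L$ shows that $C$ is not.

(c) Conjugation embeds $L/C$ in $\Aut(T)$ and identifies $MC/C$ with $\Inn(T)$. Thus $L/C$ is almost simple with socle $MC/C\cong T$. Every nontrivial normal subgroup of $L/C$ contains this socle, and so is transitive on $V_C$. As $|V_C|>1$ by (b), the kernel of the action on $V_C$ is not transitive, and is therefore trivial.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Write $(\Gamma,G,s)$ for $(\Gamma^{(1)},G^{(1)},s^{(1)})$, and $V$ for the vertex set of $\Gamma$. By Lemma~\ref{l:period}, $p(\Gamma)=2$ if $\Gamma$ is bipartite, and $p(\Gamma)=1$ otherwise.

\smallskip\noindent
\emph{Case 1: $\Gamma$ is not bipartite and $s\geqslant3$.}
Take $M,N,T,L,C$ as in Proposition~\ref{p:simple}. Set $t=s$ if $L=G$, and $t=s-1$ otherwise. Then $t\geqslant2$, and $L$ is transitive on the vertices and on the $t$-arcs of $\Gamma$. By Lemma~\ref{l:quot} applied to $L$, both $\Gamma_N$ and $\Gamma_C$ are connected, $L$-vertex-transitive and $(L,t)$-arc-transitive, and have period $1$. Each has more than one vertex, by Proposition~\ref{p:simple}(b). So Lemma~\ref{l:one}(b) shows that each has at least three vertices, and that the triples in
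\[
(\Gamma,G,s)\ \succ\ (\Gamma_N,L^{V_N},t)\ \succ\ (\Gamma_C,L^{V_C},t)
\]
all lie in $\DD$. The first step is a normal quotient if $L=G$, and otherwise is a subnormal quotient, since $N\unlhd M\unlhd G$ with $M$ transitive. The second step is a normal quotient, since $N\leqslant C$ identifies $\Gamma_C$ with the quotient of $\Gamma_N$ by $C^{V_N}\unlhd L^{V_N}$. A step that leaves the triple unchanged may be omitted, so $n\leqslant3$, and $s^{(n)}=t\geqslant s-1$. By Proposition~\ref{p:simple}(c), the last group $L^{V_C}\cong L/C$ is almost simple and quasiprimitive. Its socle $T=M/N$ is a composition factor of $G$, as $M\unlhd G$.

\smallskip\noindent
\emph{Case 2: $\Gamma$ is bipartite and $s\geqslant6$.}
The two ends of a $2$-arc of the digraph $\Gamma$ are distinct, so $|\Delta|>1$. By Lemmas~\ref{l:half} and~\ref{l:one}(b),
\[
(\Gamma,G,s)\ \succ\ (\Gamma',(G^+)^\Delta,\lfloor s/2\rfloor)\in\DD,
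\]
and $\Gamma'$ is not bipartite. Since $\lfloor s/2\rfloor\geqslant3$, Case 1 applies to this triple. It completes the sequence in at most two further steps, so $2\leqslant n\leqslant4$ and $s^{(n)}\geqslant\lfloor s/2\rfloor-1$. The final socle is a composition factor of $(G^+)^\Delta$, and hence of $G$, because $G^+\unlhd G$. \qed

\begin{thebibliography}{9}

\bibitem{BR}
R.~A. Brualdi and H.~J. Ryser, \emph{Combinatorial Matrix Theory}, Cambridge University Press, Cambridge, 1991.

\bibitem{CP}
L.~Chen and C.~E. Praeger, Quasiprimitive and bi-quasiprimitive highly-arc-transitive digraphs and finite simple groups, preprint, 2025, arXiv:2512.17244.

\bibitem{CLP}
M.~Conder, P.~Lorimer and C.~E. Praeger, Constructions for arc-transitive digraphs, \emph{J. Austral. Math. Soc. Ser. A} \textbf{59} (1995), 61--80.

\bibitem{GX}
M.~Giudici and B.~Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, \emph{Ars Math. Contemp.} \textbf{14} (2018), 67--82; arXiv:1703.00666.

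\bibitem{P89}
C.~E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} \textbf{10} (1989), 281--292.

\bibitem{P97}
C.~E. Praeger, Finite quasiprimitive graphs, in \emph{Surveys in Combinatorics, 1997}, Cambridge University Press, Cambridge, 1997, 65--85.

\bibitem{P03}
C.~E. Praeger, Finite transitive permutation groups and bipartite vertex-transitive graphs, \emph{Illinois J. Math.} \textbf{47} (2003), 461--475.

\end{thebibliography}

\end{document}
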